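\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Rem}[Prop]{Remark}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{EXA}{Example}
\newenvironment{Exa}{\begin{EXA}\normalfont}{\end{EXA}}

\newcommand{\PROOF}[1][]{\noindent\textsc{Proof#1:} }
\newcommand{\END}{\hfill$\square$\medskip}
\newcommand{\ENDCLAIM}{\hfill$\lozenge$\medskip}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title{Endomorphisms and Interpretations beyond $\aleph_0$-categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bodirsky and Junker characterised the positive existential interpretations in an $\aleph_0$-categorical structure without constant endomorphisms. We characterise them in every weakly oligomorphic structure, with constant endomorphisms allowed: a homomorphism of endomorphism monoids comes from an interpretation if and only if it is continuous, has finitely many orbits on pairs, and maps constants to constants. This equivalence holds for no other countable structure. There are parallel results for existential and primitive positive interpretations, and for bi-interpretability it suffices to have an isomorphism that is continuous in one direction.
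\end{abstract}

\section{Introduction}

A countable structure is \emph{weakly oligomorphic} if positive existential formulae define only finitely many relations of each arity in it. Every $\aleph_0$-categorical structure has this property. So do all countable chains $(L,\leq)$, all countable equivalence relations, and more generally all countable homomorphism-homogeneous structures in a finite relational signature. Many of these have no automorphism other than the identity. For background see \cite{CN}, \cite{MP} and \cite{PP}.

By the work of Ahlbrandt and Ziegler \cite{AZ}, the interpretations in an $\aleph_0$-categorical structure can be read off from its topological automorphism group. Bodirsky and Junker \cite{BJ} proved the corresponding theorems for existential interpretations and self-embeddings, and for positive existential interpretations and endomorphisms. In the second case they had to exclude constant endomorphisms, and asked whether this is necessary when both structures have one. Feller and Pinsker \cite{FP} recently settled the case of bi-interpretations between such structures. Primitive positive interpretations were treated by Bodirsky and Pinsker \cite{BP}, who also suggested that their result might survive under weak oligomorphy. All these theorems assume $\aleph_0$-categoricity.

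Our main result, Theorem~\ref{T-main}, drops the restriction on constant endomorphisms and replaces $\aleph_0$-categoricity by weak oligomorphy, which is also necessary for it (Proposition~\ref{P-range}). The statement of \cite{BJ} needs two changes: constants must be mapped to constants, and orbits must be counted on pairs rather than on points. Examples~\ref{E-const} and~\ref{E-pairs} show that both changes are unavoidable; the first of them answers the question of \cite{BJ} in the negative. The same method covers existential and primitive positive interpretations. It also gives an open mapping theorem (Theorem~\ref{T-unif}(b)), so that the criteria for bi-interpretability become weaker than the known ones even for $\aleph_0$-categorical structures.

One might hope for a theorem about all countable structures, with infinitary formulae, as for automorphism groups in \cite{HMM}. Such a theorem holds if the monoids are taken with their uniformity (Proposition~\ref{P-general}). It is false if only their topology is retained (Example~\ref{E-iso}).

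\section{Endomorphisms}

\subsection{Preservation theorems for weakly oligomorphic structures}

\textbf{Notations and conventions:}
Structures are non-empty and at most countable, and signatures are countable and relational (a constant is replaced by a singleton relation). Finite structures count as $\aleph_0$-categorical. Formulae have no parameters, and $\top$ and $\bot$ count as atomic. A formula is \emph{positive existential} if it is built from atomic formulae with $\wedge,\vee,\exists$, and \emph{primitive positive} if $\vee$ is not used.

We write $\Aut(\mf A)$, $\Emb(\mf A)$ and $\End(\mf A)$ for the automorphisms, self-embeddings and endomorphisms of $\mf A$. The homomorphisms $\mf A^k\to\mf A$ form the set $\Pol^k(\mf A)$ of $k$-ary \emph{polymorphisms}; thus $\Pol^1(\mf A)=\End(\mf A)$. Their union over $k\geq1$ is the clone $\Pol(\mf A)$. A clone homomorphism is a map that preserves arities, projections and composition. Spaces of maps carry the topology of pointwise convergence, and $\Pol^k(\mf A)$ is closed in the space of all maps $A^k\to A$. Maps act from the left, and componentwise on tuples. Following \cite{BJ}, a structure with a constant endomorphism is called \emph{contractible}.

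If a monoid $M$ acts on a set $X$, the \emph{orbit} of $x\in X$ is $Mx=\{\sigma x\mid\sigma\in M\}$, and a subset is \emph{invariant} if it is a union of orbits. Different orbits may overlap, so two finiteness conditions have to be distinguished. We say that $M$ \emph{has finitely many orbits on $X$} if $\{Mx\mid x\in X\}$ is finite. This implies that $X$ is \emph{covered by finitely many orbits}, but not conversely. Given a homomorphism $f:\End(\mf A)\to\End(\mf B)$, we let $\End(\mf A)$ act on $B$ through $f$ and write $\sigma b$ for $f(\sigma)(b)$.

\begin{Def}
A structure $\mf A$ is \emph{weakly oligomorphic} if for each $n$ only finitely many subsets of $A^n$ are positive existentially definable.
\end{Def}

The next proposition is known, see \cite{MP,PP,PP2}, and \cite{BN} for polymorphisms in the $\aleph_0$-categorical case. We include the short proof.

\begin{Prop}\label{P-pres}
A structure $\mf A$ is weakly oligomorphic if and only if $\End(\mf A)$ has finitely many orbits on every $A^n$. In this case, for $X\subseteq A^n$:
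\begin{itemize}
\item[\textbf{\upshape(a)}] $X$ is positive existentially definable if and only if it is invariant under $\End(\mf A)$.
\item[\textbf{\upshape(b)}] $X$ is primitive positively definable if and only if it is closed under $\Pol(\mf A)$.
\end{itemize}
\end{Prop}

\PROOF
Homomorphisms preserve positive existential formulae, and a primitive positive formula holds in $\mf A^k$ exactly if it holds in every coordinate. This gives ``only if'' in (a) and (b) for arbitrary $\mf A$. In particular, $\mf A$ is weakly oligomorphic if there are finitely many orbits on every $A^n$. Now let $\mf A$ be weakly oligomorphic.

\smallskip
\textsc{Claim:} If $Y$ is the least primitive positively definable set that contains $r_1,\dots,r_k\in A^n$, then $Y=\{g(r_1,\dots,r_k)\mid g\in\Pol^k(\mf A)\}$.

\smallskip
Only ``$\subseteq$'' needs an argument. Let $\bar p$ be the $n$-tuple over $A^k$ whose $j$th projection is $r_j$, and let $\bar t\in Y$. Then $\bar t$ satisfies in $\mf A$ every primitive positive formula that $\bar p$ satisfies in $\mf A^k$. Take any $p\in A^k$. The primitive positive formulae true of $(\bar p,p)$ are closed under conjunction and define finitely many relations in $\mf A$. So one of them, $\varphi(\bar x,y)$, implies all the others in $\mf A$. As $\bar p$ satisfies $\exists y\,\varphi$, there is $t$ with $\mf A\models\varphi(\bar t,t)$. Hence $(\bar t,t)$ is related to $(\bar p,p)$ as $\bar t$ was to $\bar p$. Running through $A^k$ in this way, we obtain a polymorphism $g$ with $g(\bar p)=\bar t$.
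\ENDCLAIM

For $k=1$ the claim says that every orbit is primitive positively definable. So there are finitely many orbits on $A^n$, and (a) follows. If $X\neq\emptyset$ is closed under polymorphisms, write it as the union of the orbits of $r_1,\dots,r_k$. The claim then gives $X\subseteq Y\subseteq X$.
\END

\subsection{Topology}

A homomorphism $f:\End(\mf A)\to\End(\mf B)$ is \emph{uniformly continuous} if for every $b\in B$ there is a finite tuple $\bar a$ in $A$ such that $\sigma\bar a=\tau\bar a$ implies $\sigma b=\tau b$. For mere continuity, $\bar a$ may depend on $\sigma$. Likewise, a clone homomorphism $f$ is uniformly continuous if for every $q\in B^k$ there is a finite $F\subseteq A^k$ such that $f(g)(q)$ depends only on the restriction of $g$ to $F$.

In \cite{BJ} and \cite{BP}, continuity is turned into uniform continuity by means of the compactness of $\End(\mf A)$ modulo $\Aut(\mf A)$. For weakly oligomorphic structures this implication is false (Example~\ref{E-pairs}). What remains of compactness is the following lemma; compare the use of K\H onig's lemma in \cite{PP}.

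\begin{Lemma}\label{L-comp}
Let $\mf A$ be weakly oligomorphic, $\bar a$ a finite tuple in $A$, and $g_0,g_1,\dots$ maps from a countable set $X$ to $A$. Then there are $n_0<n_1<\cdots$ and endomorphisms $\sigma_m$ fixing $\bar a$ such that the sequence $(\sigma_mg_{n_m})_{m\in\omega}$ converges. If $\mf A$ is $\aleph_0$-categorical, the $\sigma_m$ can be taken to be automorphisms.
\end{Lemma}

\PROOF
Let $M=\End(\mf A)$, or $M=\Aut(\mf A)$ for the last assertion. In both cases $M$ has finitely many orbits on each $A^n$. List $X$ as $x_0,x_1,\dots$, repetitions allowed. We construct infinite sets $\omega=I_0\supseteq I_1\supseteq\cdots$ and elements $c_0,c_1,\dots$ of $A$ such that
\[
(\bar a,c_0,\dots,c_{m-1})\in M\big(\bar a,g_n(x_0),\dots,g_n(x_{m-1})\big)\quad\text{for all }n\in I_m. \tag{$*$}
\]
Suppose that $(*)$ holds for $m$, witnessed by elements $\tau_n\in M$. The tuples $(\bar a,c_0,\dots,c_{m-1},\tau_ng_n(x_m))$ have the same orbit for all $n$ in some infinite $I_{m+1}\subseteq I_m$. Let $c_m$ be the last entry of one of these tuples. Then $(*)$ holds for $m+1$.

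Finally choose an increasing sequence of indices $n_m\in I_m$, and let $\sigma_m$ witness $(*)$ for $n=n_m$. Then $\sigma_m$ fixes $\bar a$, and $\sigma_mg_{n_m}(x_j)=c_j$ for all $m>j$.
\END

Unlike automorphisms, the $\sigma_m$ may identify elements that we need to keep apart. The condition on pairs in the next proposition prevents this. Fix $k\geq1$. A map $\varphi$ from $\Pol^k(\mf A)$ to a set with an action of $\End(\mf A)$ is \emph{admissible} if it is locally constant and $\varphi(\sigma g)=\sigma\varphi(g)$ for all $\sigma\in\End(\mf A)$ and $g\in\Pol^k(\mf A)$.

\begin{Prop}\label{P-key}
Let $\mf A$ be weakly oligomorphic, and let $\psi:\Pol^k(\mf A)\to C$ and $\varphi_0,\varphi_1,\dots$ be admissible. Assume that $\End(\mf A)$ has finitely many orbits on $C^2$, or that $\mf A$ is $\aleph_0$-categorical. If $\psi(g)$ is determined by the sequence $(\varphi_j(g))_{j\in\omega}$, then there is $N$ such that it is determined by $(\varphi_j(g))_{j<N}$.
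\end{Prop}

\PROOF
Otherwise there are $g_n,h_n\in\Pol^k(\mf A)$ with
\[
\psi(g_n)\neq\psi(h_n)\qquad\text{and}\qquad\varphi_j(g_n)=\varphi_j(h_n)\ \text{ for }j<n. \tag{$**$}
\]
Property $(**)$ passes to subsequences. Its second half is also kept if $g_n$ and $h_n$ are composed on the left with the same endomorphism.

\smallskip
\textsc{Claim:} We may assume that both sequences converge.

\smallskip
Regard $g_n$ and $h_n$ together as one map from two disjoint copies of $A^k$ to $A$. If $\mf A$ is $\aleph_0$-categorical, apply Lemma~\ref{L-comp} to these maps. Automorphisms act injectively on $C$, so $(**)$ is kept.

Now assume that there are finitely many orbits on $C^2$. After passing to a subsequence, all pairs $(\psi(g_n),\psi(h_n))$ have the same orbit. Let $(c,c')$ be the first of them. For each $n$ some endomorphism maps the $n$th pair to $(c,c')$. Composing with it, we may assume that $\psi(g_n)=c$ and $\psi(h_n)=c'$ for all $n$. The maps $\sigma\mapsto\sigma c=\psi(\sigma g_0)$ and $\sigma\mapsto\sigma c'=\psi(\sigma h_0)$ are constant near the identity. So there is a finite tuple $\bar a$ such that every endomorphism fixing $\bar a$ fixes $c$ and $c'$. Apply Lemma~\ref{L-comp} with this $\bar a$. Again $(**)$ is kept.
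\ENDCLAIM

The limits $g$ and $h$ lie in the closed set $\Pol^k(\mf A)$. As admissible maps are locally constant, $(**)$ gives $\psi(g)\neq\psi(h)$ and $\varphi_j(g)=\varphi_j(h)$ for all $j$. This contradicts the hypothesis.
\END

\begin{Thm}\label{T-unif}
Let $\mf A$ be weakly oligomorphic and $\mf B$ arbitrary. Let $f$ be a continuous monoid homomorphism $\End(\mf A)\to\End(\mf B)$ or a continuous clone homomorphism $\Pol(\mf A)\to\Pol(\mf B)$.
\begin{itemize}
\item[\textbf{\upshape(a)}] If $\End(\mf A)$ has finitely many orbits on $B^2$, or if $\mf A$ is $\aleph_0$-categorical, then $f$ is uniformly continuous.
\item[\textbf{\upshape(b)}] If $f$ is injective, then $f^{-1}$ is uniformly continuous on the image of $f$. In particular, if $f$ is bijective, then it is a homeomorphism.
\end{itemize}
\end{Thm}

\PROOF
Fix $k$, with $k=1$ in the case of monoids. The maps $g\mapsto g(p)$ for $p\in A^k$ and $g\mapsto f(g)(q)$ for $q\in B^k$ are admissible. For (a), apply Proposition~\ref{P-key} with $\psi$ a map of the second kind and with the $\varphi_j$ listing all maps of the first kind. For (b), exchange the two kinds. Then $C=A$, so the condition on $C^2$ holds by Proposition~\ref{P-pres}. The $\varphi_j(g)$ determine $g$ because $f$ is injective.
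\END

\begin{Rem}
For $\aleph_0$-categorical $\mf A$, part (a) is contained in \cite{BJ} and \cite{BP}. Marimon and Pinsker ask whether, for endomorphism monoids of $\aleph_0$-categorical structures, automatic continuity implies automatic homeomorphicity, with respect to all closed transformation monoids or to the oligomorphic ones \cite[Figure~1, item~(9)]{MaP}. By part (b) the answer is yes in both cases.
\end{Rem}

\section{Interpretations}

The \emph{basic sets} of $\mf B$ are $B$, the diagonal of $B$, and the relations of $\mf B$. An \emph{interpretation} of $\mf B$ in $\mf A$ is a surjection $i:U\to B$, with $U\subseteq A^d$ for some $d\geq1$, under which all basic sets have definable preimages. It is existential, positive existential or primitive positive if the defining formulae can be chosen of that kind.

If $i$ is positive existential, these preimages are invariant. Therefore
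\[
\End(i)(\sigma):\ i(u)\mapsto i(\sigma u)
\]
defines a monoid homomorphism $\End(i):\End(\mf A)\to\End(\mf B)$. In the same way an existential interpretation induces $\Emb(i):\Emb(\mf A)\to\End(\mf B)$, and a primitive positive one induces a clone homomorphism $\Pol(i):\Pol(\mf A)\to\Pol(\mf B)$.

We recall the results that we extend. None of them is used in the proofs.

\medskip
\noindent\textbf{Theorems 7 and 11 in \cite{BJ}}
\textit{Let $\mf A$ be $\aleph_0$-categorical and not contractible. The structures with a positive existential interpretation in $\mf A$ are those $\mf B$ that admit a continuous homomorphism $\End(\mf A)\to\End(\mf B)$ under which finitely many orbits cover $B$. The same holds for existential interpretations and $\Emb(\mf A)$, for every $\aleph_0$-categorical $\mf A$ with $|A|\geq2$.}

\medskip
\noindent\textbf{Proposition 17 in \cite{BJ}, Proposition 39 in \cite{FP} and Theorem 1 in \cite{BP}}
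\textit{For two $\aleph_0$-categorical structures, both or neither of them contractible, positive existential bi-interpretability is equivalent to topological isomorphism of the endomorphism monoids. For any two $\aleph_0$-categorical structures, primitive positive bi-interpretability is equivalent to topological isomorphism of the polymorphism clones.}

\subsection{The positive existential case}

We say that $f:\End(\mf A)\to\End(\mf B)$ \emph{preserves constants} if it maps every constant endomorphism to a constant one. This is automatic if $\mf A$ is not contractible.

\begin{Thm}\label{T-main}
Let $\mf A$ be weakly oligomorphic and $\mf B$ arbitrary. For a monoid homomorphism $f:\End(\mf A)\to\End(\mf B)$ the following are equivalent.
\begin{itemize}
\item[\textbf{\upshape(1)}] $f=\End(i)$ for a positive existential interpretation $i$ of $\mf B$ in $\mf A$.
\item[\textbf{\upshape(2)}] $f$ is continuous and preserves constants, and its image has finitely many orbits on $B^2$.
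\item[\textbf{\upshape(3)}] $f$ is uniformly continuous and preserves constants, and $B$ is covered by finitely many orbits of its image.
\end{itemize}
If $\mf A$ is $\aleph_0$-categorical, the word ``uniformly'' can be omitted from {\upshape(3)}.
\end{Thm}

\PROOF
Put $M=\End(\mf A)$.

``(1)$\Longrightarrow$(2)'': Let $i:U\to B$ with $U\subseteq A^d$. The value $f(\sigma)(i(u))=i(\sigma u)$ depends only on $\sigma u$, so $f$ is continuous. If $\sigma$ is constant, then $\sigma u$ does not depend on $u$, so $f(\sigma)$ is constant. The orbit of $(i(u),i(v))$ is the image of the orbit of $(u,v)\in A^{2d}$, and there are finitely many of the latter.

``(2)$\Longrightarrow$(3)'': There are finitely many orbits on the diagonal of $B^2$, hence on $B$. Uniform continuity follows from Theorem~\ref{T-unif}(a), which also gives the last sentence of the theorem.

``(3)$\Longrightarrow$(1)'': Let $B=Mb_1\cup\dots\cup Mb_k$.

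\smallskip
\textsc{Claim:} There is a tuple $\bar a=(a_1,\dots,a_m)$ in $A$, with $m\geq1$, such that for all $\sigma,\tau\in M$:
\begin{itemize}
\item[(i)] if $\sigma\bar a=\tau\bar a$, then $\sigma b_j=\tau b_j$ for all $j$;
\item[(ii)] if $\sigma\bar a=(c,\dots,c)$, then the constant map with value $c$ is in $M$.
\end{itemize}

Both properties are kept when $\bar a$ is lengthened, and (i) can be achieved by uniform continuity. For (ii), list $A$ as $e_0,e_1,\dots$ and put
\[
K_n=\{c\in A\mid(c,\dots,c)\in M(e_0,\dots,e_n)\}.
\]
The $K_n$ form a decreasing sequence of invariant subsets of $A$. There are only finitely many invariant subsets, so the sequence is constant from some $N$ on. If $c\in K_N$, then the constant map with value $c$ is a limit of endomorphisms, and hence is in $M$. So it suffices to add $e_0,\dots,e_N$ to $\bar a$.
\ENDCLAIM

We now modify the coding used in \cite{AZ} and \cite{BJ}. Let $\bar a^\circ=(a_1,\dots,a_1)$, of length $m$. For $1\leq j\leq k$ let $t_j$ be the tuple made of blocks numbered $0,\dots,k$, in which the blocks $0$ and $j$ are $\bar a$ and all other blocks are $\bar a^\circ$. Put
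\[
U=Mt_1\cup\dots\cup Mt_k,\qquad i:U\to B,\quad\sigma t_j\mapsto\sigma b_j .
\]

\textsc{Claim:} $i$ is well defined.

\smallskip
Let $\sigma t_j=\tau t_l$. Block $0$ gives $\sigma\bar a=\tau\bar a$. If $j=l$, we are done by (i). If $j\neq l$, block $j$ gives $\sigma\bar a=\tau\bar a^\circ$, which is a constant tuple. By (ii) there is a constant $\kappa\in M$ with $\kappa\bar a=\sigma\bar a=\tau\bar a$. Since $f(\kappa)$ is constant, (i) yields
\[
\sigma b_j=\kappa b_j=\kappa b_l=\tau b_l .
\]
\ENDCLAIM

The map $i$ is surjective, $U$ is invariant, and $i(\sigma u)=\sigma i(u)$ for $u\in U$ and $\sigma\in M$. Every basic set of $\mf B$ is invariant under the image of $f$. So its preimage under $i$ is invariant under $M$, and is positive existentially definable by Proposition~\ref{P-pres}. Thus $i$ is a positive existential interpretation, and $\End(i)=f$.
\END

The equivalence of (1) and (2) holds for no other structure $\mf A$, not even as a statement about the existence of $i$ and $f$:

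\begin{Prop}\label{P-range}
Suppose that every $\mf B$ with a positive existential interpretation in $\mf A$ admits a homomorphism $\End(\mf A)\to\End(\mf B)$ whose image has finitely many orbits on $B^2$. Then $\mf A$ is weakly oligomorphic.
\end{Prop}

\PROOF
Let $\mf B$ have universe $A^n$ and a unary predicate for each positive existentially definable subset of $A^n$. Each of these subsets is a union of orbits of the image, so there are only finitely many of them.
\END

\begin{Rem}
Let $\mf A^+$ be $\mf A$ with one new point and with predicates for $A$ and for the new point. Then $\mf A^+$ is not contractible and has the same endomorphism monoid as $\mf A$. So if preservation of constants is omitted from {\upshape(2)}, one obtains exactly the homomorphisms induced by positive existential interpretations in $\mf A^+$.
\end{Rem}

\subsection{The existential and the primitive positive case}

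\begin{Cor}\label{C-exist}
Suppose that $|A|\geq2$ and that only finitely many relations of each arity are existentially definable in $\mf A$. A monoid homomorphism $\Emb(\mf A)\to\End(\mf B)$ is induced by an existential interpretation if and only if it is continuous and its image has finitely many orbits on $B^2$.
\end{Cor}

\PROOF
Expand $\mf A$ by $\neq$ and by the complements of its relations. The expansion is weakly oligomorphic and not contractible, and its endomorphism monoid is $\Emb(\mf A)$. Its positive existentially definable sets are the existentially definable sets of $\mf A$. Apply Theorem~\ref{T-main}.
\END

The next theorem confirms, for closed clones, the suggestion made in Section~1.3 of \cite{BP}. Once uniform continuity is known, the construction is the one from \cite{BP}; see also \cite{GP} and \cite{Sch}.

\begin{Thm}\label{T-pp}
Let $\mf A$ be weakly oligomorphic and $\mf B$ arbitrary. A clone homomorphism $f:\Pol(\mf A)\to\Pol(\mf B)$ is induced by a primitive positive interpretation if and only if it is continuous and $f[\End(\mf A)]$ has finitely many orbits on $B^2$.
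\end{Thm}

\PROOF
``$\Longrightarrow$'': If $f=\Pol(i)$, then $f(g)(i(u_1),\dots,i(u_k))=i(g(u_1,\dots,u_k))$ depends on finitely many values of $g$. The orbits are counted as in Theorem~\ref{T-main}.

``$\Longleftarrow$'': Let $B$ be covered by the orbits of $b_1,\dots,b_k$. By Theorem~\ref{T-unif}(a) there are $p_1,\dots,p_d\in A^k$, with $d\geq1$, such that
\[
i:\ (g(p_1),\dots,g(p_d))\mapsto f(g)(b_1,\dots,b_k)\qquad(g\in\Pol^k(\mf A))
\]
is a well-defined map on a set $U\subseteq A^d$. It is surjective, because $\sigma b_j$ is obtained by taking for $g$ the $j$th projection followed by $\sigma$.

Let $h\in\Pol^r(\mf A)$, and let $u_1,\dots,u_r\in U$ come from $g_1,\dots,g_r$. Then $h(u_1,\dots,u_r)$ comes from $h(g_1,\dots,g_r)$. So it lies in $U$, and $i$ maps it to $f(h)(i(u_1),\dots,i(u_r))$. Hence the preimages of the basic sets of $\mf B$ are closed under $\Pol(\mf A)$. By Proposition~\ref{P-pres}(b), $i$ is a primitive positive interpretation, and $\Pol(i)=f$.
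\END

\subsection{Bi-interpretability}

Let $i$ interpret $\mf B$ in $\mf A$ and let $j$ interpret $\mf A$ in $\mf B$. The composite $j\circ i$ maps $(u_1,\dots,u_e)$ to $j(i(u_1),\dots,i(u_e))$ whenever this is defined. The two interpretations form a \emph{positive existential bi-interpretation} if they are positive existential and the graphs of $j\circ i$ and $i\circ j$ are positive existentially definable in $\mf A$ and $\mf B$ respectively. Primitive positive bi-interpretations are defined in the same way. The following corresponds to Lemma~16 in \cite{BJ}.

\begin{Lemma}\label{L-bi}
Let $\mf A$ and $\mf B$ be weakly oligomorphic. Positive existential interpretations $i$ and $j$ as above form a positive existential bi-interpretation if and only if $\End(i)$ and $\End(j)$ are mutually inverse. The same holds for primitive positive interpretations and $\Pol$.
\end{Lemma}

\PROOF
For $\sigma\in\End(\mf A)$ put $\sigma'=\End(j)(\End(i)(\sigma))$. The map $j\circ i$ is onto $A$, its domain is invariant, and $(j\circ i)(\sigma w)=\sigma'((j\circ i)(w))$. So its graph is closed under $\sigma$ if and only if $\sigma'=\sigma$. The same computation applies to polymorphisms and to $i\circ j$. Now use Proposition~\ref{P-pres}.
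\END

\begin{Thm}\label{T-bi}
Let $\mf A$ and $\mf B$ be weakly oligomorphic.
\begin{itemize}
\item[\textbf{\upshape(a)}] They are positive existentially bi-interpretable if and only if both or neither are contractible and there is a continuous bijective homomorphism $\End(\mf A)\to\End(\mf B)$.
\item[\textbf{\upshape(b)}] They are primitive positively bi-interpretable if and only if there is a continuous bijective clone homomorphism $\Pol(\mf A)\to\Pol(\mf B)$.
\end{itemize}
\end{Thm}

\PROOF
``$\Longrightarrow$'': By Lemma~\ref{L-bi} the induced homomorphisms are mutually inverse. They are continuous, and in (a) both preserve constants.

``$\Longleftarrow$'': Let $f$ be the given homomorphism. By Theorem~\ref{T-unif}(b), $f^{-1}$ is continuous as well. Both maps are surjective, so they satisfy the condition on pairs. In (b), Theorem~\ref{T-pp} and Lemma~\ref{L-bi} now finish the proof.

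In (a) we also need that $f$ and $f^{-1}$ preserve constants. This is clear if neither structure is contractible. In a contractible structure, the constant endomorphisms are exactly the $\kappa$ with $\kappa\sigma=\kappa$ for all $\sigma$, as noted in \cite{BJ}. This property is preserved by isomorphisms. So Theorem~\ref{T-main} and Lemma~\ref{L-bi} apply.
\END

Continuity cannot be omitted altogether \cite{BEKP}. But as only one direction is needed, it is enough to have information about one of the two structures.

\begin{Cor}\label{C-abstract}
Let $\mf A$ and $\mf B$ be weakly oligomorphic, both or neither contractible. Assume that
\begin{itemize}
\item[\textbf{\upshape(a)}] all constant maps $B\to B$ are endomorphisms of $\mf B$, or that
\item[\textbf{\upshape(b)}] every Hausdorff semigroup topology on $\End(\mf B)$ contains the topology of pointwise convergence.
\end{itemize}
Then $\mf A$ and $\mf B$ are positive existentially bi-interpretable if and only if their endomorphism monoids are isomorphic as abstract monoids.
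\end{Cor}

\PROOF
We show that every isomorphism $f:\End(\mf A)\to\End(\mf B)$ is continuous. In case (b), transport the topology of $\End(\mf A)$ along $f$. In case (a), the constant map with value $b$ is $f(\kappa)$ for a constant $\kappa$, say with value $a$. The constant map with value $\sigma b$ is $f(\sigma\kappa)$, so $\sigma b$ depends only on $\sigma a$.
\END

Condition (a) holds for all chains, posets and equivalence relations, taken as reflexive relations. Many structures satisfying (b) are given in \cite{PS}.

\subsection{Arbitrary countable structures}

Call a formula \emph{infinitary positive existential} if it has finitely many free variables and is built from atomic formulae with $\exists$ and countable conjunctions and disjunctions. In analogy with \cite{HMM}, a \emph{generalised interpretation} of $\mf B$ in $\mf A$ is a surjection $i$ from a subset of $\bigcup_{d\geq1}A^d$ onto $B$ with the following property: the preimage of each $r$-ary basic set meets each $A^{d_1}\times\dots\times A^{d_r}$ in a set defined by such a formula. It induces a homomorphism $\End(i)$ as before.

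The next statement combines the uniform Birkhoff theorem of \cite{GP,Sch} with a one-sided version of Scott's analysis. We record it to show what the topological statement has to be compared with.

\begin{Prop}\label{P-general}
For arbitrary $\mf A$ and $\mf B$, a homomorphism $f:\End(\mf A)\to\End(\mf B)$ is induced by a generalised interpretation if and only if it is uniformly continuous.
\end{Prop}

\PROOF
In this proof, all formulae are infinitary positive existential. They are preserved by $M=\End(\mf A)$.

Conversely, every invariant relation is definable. To see this, fix a tuple $\bar a$. For each $\bar c$ that fails some formula true of $\bar a$, choose one such formula, and let $\varphi_{\bar a}$ be the conjunction of the chosen formulae. A tuple $\bar c$ satisfying $\varphi_{\bar a}$ satisfies every formula true of $\bar a$, in particular $\exists y\,\varphi_{(\bar a,a)}$ for each $a\in A$. So $\bar a\mapsto\bar c$ extends step by step to an endomorphism. Thus $\varphi_{\bar a}$ defines $M\bar a$, and every invariant relation is a countable union of such sets.

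If $f=\End(i)$, then $f(\sigma)(i(u))$ depends only on $\sigma u$. If $f$ is uniformly continuous, choose for each $b\in B$ a tuple $\bar a_b$ such that $\sigma\bar a_b$ determines $\sigma b$. We may take these tuples of pairwise different lengths. Then $i:\sigma\bar a_b\mapsto\sigma b$ is well defined and surjective, and it commutes with $M$. So the preimages of the basic sets are invariant, and $i$ is a generalised interpretation inducing $f$.
\END

\section{Examples}

We begin with structures to which the earlier theorems do not apply.

\begin{Exa}
In a countable chain $(L,\leq)$, every monotone map between finite subsets extends to a monotone step function. So the orbit of a tuple depends only on its order type, and the chain is weakly oligomorphic. It is also contractible. The monoid $\End(\mathbb N,\leq)$ is infinite and has no invertible element except the identity. Hence it is not isomorphic to the endomorphism monoid of any $\aleph_0$-categorical structure.

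For Corollary~\ref{C-exist}, take the strict order $\mathbb Q+2+\mathbb Q+2+\cdots$. It is not $\aleph_0$-categorical, since each pair of neighbours is definable. Every non-empty open interval contains a copy of $\mathbb Q$. So the orbit of a tuple under self-embeddings depends only on its order type and on which of its entries are neighbours.
\END
\end{Exa}

\begin{Exa}\label{E-const}
Preservation of constants cannot be omitted, even if both structures are $\aleph_0$-categorical and contractible. This answers the question in Section~5 of \cite{BJ}.

Let $\mf A=(\mathbb N,=)$ and $\mf B=(\{0,1\},=)$. The trivial homomorphism $\End(\mf A)\to\End(\mf B)$ is continuous and has finitely many orbits on $B^2$. Suppose that $i:U\to B$ were a positive existential interpretation. Then $U$ and the kernel of $i$ are invariant under all maps $\mathbb N\to\mathbb N$. Given $u\in U$, take three images of $u$ under permutations, with pairwise disjoint sets of entries. Two of them have the same value under $i$. Some map sends the first of these two to $u$ and the second to $(0,\dots,0)$. So $i(u)=i(0,\dots,0)$ for all $u$, and $i$ is not surjective.
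\END
\end{Exa}

The next example uses colourings of unbounded arity, an idea due to Cherlin and Hrushovski (see \cite{BEKP}). Here the arity that matters varies from one part of the structure to another.

\begin{Exa}\label{E-pairs}
There are weakly oligomorphic structures $\mf A$ and $\mf B$, with $\mf A$ not contractible, and a continuous homomorphism $f:\End(\mf A)\to\End(\mf B)$ whose image has a single orbit on $B$, such that $\mf B$ has no first-order interpretation in $\mf A$. So $B^2$ cannot be replaced by $B$ in Theorem~\ref{T-main}(2), and $f$ is not uniformly continuous.

For $k\geq1$ let $D_k$ be the Fra\"iss\'e limit of the finite sets whose $k$-element subsets are coloured with the colours $1,\dots,k$. Call $Y\subseteq D_k$ \emph{monochromatic of colour $c$} if all its $k$-element subsets have colour $c$. By the extension property, a set with fewer than $k$ elements is contained in infinite monochromatic sets of every colour.

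The universe of $\mf A$ is the disjoint union of the $D_k$. Its relations are $\neq$, the equivalence relation $E$ with classes $D_k$, and a $2k$-ary relation $S_k$ for each $k$. We let $S_k(\bar x,\bar y)$ hold if
\begin{itemize}
\item each of $\bar x$ and $\bar y$ lists $k$ distinct elements,
\item all entries of $\bar x$ and $\bar y$ lie in the same $E$-class, and
\item in case this class is $D_k$, the sets listed by $\bar x$ and $\bar y$ have the same colour.
\end{itemize}
Thus the endomorphisms of $\mf A$ are the injections $\sigma$ that map each $D_k$ into some $D_l$ in such a way that
\begin{itemize}
\item[(i)] if $l\neq k$, then $\sigma[D_k]$ is monochromatic in $D_l$;
\item[(ii)] if $l=k$, then $k$-element subsets of $D_k$ of equal colour have images of equal colour.
\end{itemize}
Both conditions hold for $D_k$ whenever its image is monochromatic.

\smallskip
\textsc{Claim:} $\mf A$ is weakly oligomorphic.

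\smallskip
Call $\bar a,\bar c\in A^n$ similar if they satisfy the same instances of $=$ and $E$ and if, for each $k\leq n$, their entries in $D_k$ occupy the same positions and are conjugate under $\Aut(D_k)$. There are finitely many similarity classes. So it suffices to find an endomorphism that maps $\bar a$ to $\bar c$ when they are similar.

On $D_k$ with $k\leq n$, use an automorphism. Choose a permutation $\pi$ of $\{k\mid k>n\}$ such that $a_j\in D_k$ implies $c_j\in D_{\pi(k)}$. Fewer than $\pi(k)$ entries of $\bar c$ lie in $D_{\pi(k)}$, so they lie in an infinite monochromatic set. Map $D_k$ injectively into this set, sending each $a_j\in D_k$ to $c_j$.
\ENDCLAIM

Let $\mf B$ be the set $\{(k,c)\mid1\leq c\leq k\}$ with the equivalence relation $F$ of having the same first coordinate. It is weakly oligomorphic, because the orbit of a tuple depends only on the instances of $=$ and $F$ that it satisfies.

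Given $\sigma\in\End(\mf A)$ and $(k,c)\in B$, choose an infinite monochromatic $Y\subseteq D_k$ of colour $c$. Then $\sigma[Y]$ is an infinite monochromatic subset of some $D_l$, of some colour $c'$. By (i) and (ii), the pair $(l,c')$ does not depend on $Y$. Put $f(\sigma)(k,c)=(l,c')$. This defines a homomorphism $f:\End(\mf A)\to\End(\mf B)$. It is continuous: the image of one element of $Y$ determines $l$, and then the images of $l$ elements determine $c'$.

Any $(k,c)$ can be mapped to any $(l,c')$. Indeed, choose a permutation $\pi$ of the positive integers with $\pi(k)=l$, and map each $D_j$ injectively into a monochromatic subset of $D_{\pi(j)}$, of colour $c'$ if $j=k$. So there is a single orbit on $B$.

\smallskip
\textsc{Claim:} $\mf B$ has no first-order interpretation in $\mf A$.

\smallskip
As $\mf B$ has a finite signature, an interpretation would use only $\neq$, $E$ and $S_1,\dots,S_n$ for some $n$. The automorphism group of this reduct contains $\Aut(D_1)\times\dots\times\Aut(D_n)$, together with all permutations of $\bigcup_{k>n}D_k$ that preserve $E$. So the reduct is $\aleph_0$-categorical, and then so is $\mf B$. But $F$ has classes of every finite size.
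\ENDCLAIM

The example also applies to Theorem~\ref{T-pp}. Add the relation ``$x=y$ or $u=v$'' to $\mf A$. This does not change the endomorphisms, and it forces every polymorphism to depend on only one variable. So $f$ extends to a continuous clone homomorphism into $\Pol(\mf B)$.
\END
\end{Exa}

\begin{Exa}\label{E-iso}
In Theorem~\ref{T-bi}(a) it is not enough that one of the two structures is weakly oligomorphic, even if generalised interpretations are allowed.

Take $\mf A$, $\mf B$ and $f$ from Example~\ref{E-pairs}, and let $M=\End(\mf A)$ act on the disjoint union $C$ of $A$ and $B$. Since $f$ is continuous, this action identifies $M$, as a topological monoid, with a closed submonoid of the monoid of all maps $C\to C$. Let $\mf C$ have as relations $B$, $F$ and all orbits of $M$ on finite powers of $C$. A map preserving these orbits agrees with an element of $M$ on every finite set. Hence $\End(\mf C)$ is this closed submonoid. So $\End(\mf A)$ and $\End(\mf C)$ are topologically isomorphic, and neither structure is contractible.

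The structure $\mf C$ interprets $\mf B$, so it has no first-order interpretation in $\mf A$. On the other hand, $C$ is covered by finitely many orbits of $\End(\mf C)$. By Theorem~\ref{T-main}, no surjective homomorphism $\End(\mf A)\to\End(\mf C)$ is uniformly continuous. By Proposition~\ref{P-general}, no isomorphism from $\End(\mf A)$ to $\End(\mf C)$ is induced by a generalised interpretation.
\END
\end{Exa}

\section{Concluding remarks}

For a weakly oligomorphic structure $\mf A$ we have obtained the following.
\begin{itemize}
\item The structures with a positive existential interpretation in $\mf A$ are those $\mf B$ that admit a continuous homomorphism $\End(\mf A)\to\End(\mf B)$ which preserves constants and has finitely many orbits on $B^2$. For primitive positive interpretations one uses polymorphism clones, and no condition on constants is needed.
\item Among weakly oligomorphic structures, $\mf A$ is determined up to positive existential bi-interpretability by its topological endomorphism monoid and by whether it is contractible. It is determined up to primitive positive bi-interpretability by its topological polymorphism clone.
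\end{itemize}
Primitive positive interpretations give polynomial-time reductions between constraint satisfaction problems (see \cite{BP}). So for weakly oligomorphic structures with a finite signature, too, the complexity of the constraint satisfaction problem depends only on the topological polymorphism clone.

Two questions remain. First, the structure $\mf A$ of Example~\ref{E-pairs} has an infinite signature. We do not know whether orbits on points suffice in Theorem~\ref{T-main}(2) when $\mf A$ is homomorphism-homogeneous in a finite signature. Second, Proposition~\ref{P-key} uses that $\End(\mf A)$ is closed. Our results therefore do not cover the monoid of surjective endomorphisms, which governs positive definability in $\aleph_0$-categorical structures \cite{BJ}.

\end{document}
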